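# A stretched-exponential bound on the Thouless energy on the metallic side of the many-body localization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study level statistics at the centre of the band of a Heisenberg ring of $L$ spins, at zero magnetization, in a random field uniform on $[-h,h]$. The Thouless energy seen numerically in this model is usually attributed to diffusion or subdiffusion, which would make it a power of $1/L$. We prove that, for every $h>1$, the disorder-averaged spectral correlations already depart from Wigner–Dyson statistics at the much smaller energy $e^{-c\sqrt L}$. The number variance in windows of this width is at least $e^{\sqrt L/2}$, even if each sample is unfolded with its own polynomial of very high degree. The connected spectral form factor exceeds the random matrix ramp up to times of order $e^{c\sqrt L}$. The cause is a large family of long-lived states of zero energy density. No assumption on many-body localization, thermalization or level spacings is made.

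## I. Introduction

The levels of a disordered metal follow Wigner–Dyson (WD) statistics only up to the Thouless energy $E_{\rm Th}$. Below it the number variance grows logarithmically, and above it much faster. Without interactions, $t_{\rm Th}=1/E_{\rm Th}$ is the diffusion time across the sample [1].

Bertrand and García-García [2] identified this scale in the random-field Heisenberg chain. For $L\le18$ and intermediate disorder, $1.5<h<2.5$, they found a number variance that grows faster than linearly. They associated it with the subdiffusion expected from rare regions [3]. Later work refined the numerical picture [4] and stressed that the number variance is very sensitive to unfolding [5].

The dependence on system size has mostly been studied through the spectral form factor. Šuntajs, Bonča, Prosen and Vidmar [6] found $t_{\rm Th}\propto L^2$ in this model for $1<h<2$, and larger effective exponents at stronger disorder (see also [7]). The $L^2$ law also follows from a circuit with large local dimension [8] and from hydrodynamics [9]. Schiulaz, Torres-Herrera and Santos [10] instead argued, from the survival probability and from numerics, for an exponentially long time. None of these is a theorem about the Heisenberg chain. Rigorous results on slow dynamics concern other regimes, such as very strong disorder [11] or the edge of the spectrum [12].

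Here we prove that the disorder-averaged Thouless energy is smaller than every power of $1/L$. The result holds for the Hamiltonian, disorder distribution and symmetry sector of Ref. [2], at the centre of the band, for all $h>1$. This includes the whole intermediate regime, far below the estimate $h_c\approx3.35$ for the transition [2].

The idea is as follows. A magnon in a polarized background is Anderson localized, so magnons a distance $\ln t$ apart survive for a time $t$. This gives $e^{cL/\ln t}$ long-lived states. Two pinned domain walls and two antiferromagnetic droplets bring them to zero magnetization and zero energy. The main difficulty is that the remaining levels, which are exponentially more numerous and about which nothing is known, might cancel their contribution. We exclude this by continuing the time and the fields to complex values.

Polarized regions are a known source of slow dynamics in systems with a conserved charge [13,14]. Slow modes are known to raise the form factor [8,9], and lower bounds by complex continuation of a parameter go back to Herman [15]. To our knowledge, the construction below and the resulting bound are new.

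We first define the model and the observables.

## II. The model and the spectral observables

We consider

$$H=\sum_{j\in\mathbb Z_L}\left(\mathbf S_j\cdot\mathbf S_{j+1}+w_jS^z_j\right),\tag{1}$$

with spin $1/2$, $L$ even, and independent $w_j$ uniform on $[-h,h]$. The $E_k$ are the eigenvalues in the sector $S^z=0$. Their mean is close to $-1/4$ and their spread is of order $\sqrt L$, so $[-1,1]$ lies at the centre of the band. We write $\mathbb E$ for the disorder average and $\mathrm{Var}\,F=\mathbb E|F-\mathbb EF|^2$.

### A. Unfolding and the number variance

Let $\mathcal N_\delta(E)$ be the number of levels in $[E,E+\delta)$. To avoid committing to one unfolding, we allow the best subtraction in a large class:

$$\Sigma_d^2(\delta)=\inf_f\ \mathbb E\,\min_{\deg v\le d}\ \frac12\int_{-1}^1\big(\mathcal N_\delta(E)-f(E)-v(E)\big)^2dE.\tag{2}$$

Here $f$ is any non-random function with values in $[0,2^L]$, for instance the ensemble mean. The polynomial $v$ is chosen separately for each sample, so every polynomial fit of the staircase of degree at most $d$ is covered. Our windows have fixed width in energy, whereas those of Ref. [2] have fixed width after unfolding.

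WD statistics predict a number variance logarithmic in the number of levels, hence $O(L)$.

### B. The spectral form factor

For a filter of width $1\le s\le\infty$, the connected form factor is

$$K_s(t)=\mathrm{Var}\,Z_s(t),\qquad Z_s(t)=\sum_ke^{-E_k^2/2s^2}e^{-iE_kt}.\tag{3}$$

The random matrix ramp is $O(Lt)$. The Thouless time is the time after which $K_s$ stays close to it.

### C. Magnons and blocks

Divide the ring into two equal halves, with $\sigma_j=1$ on one and $\sigma_j=-1$ on the other. The *reference state* has $S^z_j=\sigma_j/2$. Put

$$n_j=\tfrac12-\sigma_jS_j^z,\qquad u_j=-\sigma_jw_j,\qquad \Pi_j=\tfrac14-\mathbf S_j\cdot\mathbf S_{j+1}.$$

The $u_j$ are again independent and uniform, $\Pi_j$ is the singlet projector, and

$$H=\frac L4+\sum_ju_j\left(n_j-\tfrac12\right)-\sum_j\Pi_j.$$

Let $b_j$ remove a magnon, so that $n_j=b_j^\dagger b_j$. On a bond inside one half,

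$$\Pi_j=\tfrac12(n_j+n_{j+1})-n_jn_{j+1}-\tfrac12\big(b_j^\dagger b_{j+1}+{\rm h.c.}\big),\qquad 0\le\Pi_j\le n_j+n_{j+1}.\tag{4}$$

For an interval $I=[a,b]$ define $N_I=\sum_{j\in I}n_j$ and

$$H_I=\sum_{j\in I}u_jn_j-\sum_{j=a}^{b-1}\Pi_j-\tfrac12(n_a+n_b).\tag{5}$$

This is the Hamiltonian of $I$ when its two neighbours are frozen in the reference state.

## III. Results

**Theorem.** *Let $h>1$. There are $c_0\in(0,1/4]$ and $L_0$, depending only on $h$, such that the following holds for even $L\ge L_0$ and all $t$ with $L^{110}\le t\le e^{c_0\sqrt L}$.*

*(i) For all $d\le t/4$ and $2^{-L}\le\delta\le1/t$,*

$$\Sigma^2_d(\delta)\ge\delta^2\exp\left(c_0L/\ln t\right).$$

*(ii) For every $1\le s\le\infty$,*

$$\max_{|t'-t|\le L^{32}}K_s(t')\ge\exp\left(c_0L/\ln t\right).$$

Take $t=e^{c_0\sqrt L}$ and $\delta=1/t$. Then $\Sigma_d^2(\delta)\ge e^{\sqrt L/2}$, and $K_s$ exceeds the ramp near $t$ by a factor of at least $e^{\sqrt L/2}$. Hence

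$$t_{\rm Th}\gtrsim e^{c_0\sqrt L},\qquad E_{\rm Th}\lesssim e^{-c_0\sqrt L}.\tag{6}$$

In the proof, $c$ and $C$ denote positive constants that depend only on $h$, and $L$ is large. For operators, $O(\cdot)$ refers to the norm. We set

$$R=L^{30},\qquad \ell=\lceil C_1\ln t\rceil,$$

with $C_1=C_1(h)$ large. We then take $c_0$ small, so that $\ell/\sqrt L$ is small. A state $\chi$ of an interval is *confined* if $\|n_j\chi\|\le t^{-3}$ at both end sites.

### A. Long-lived states at the centre of the band

We use three kinds of blocks. Their properties are proved in Appendix B, where constants $\varepsilon_*<-1/4$ and $0<\kappa\le(h-1)/3$ are also fixed. Ground states and gaps refer to the full Hilbert space of a block, with all magnon numbers.

**Lemma 1 (wells).** *Let $I$ consist of $3\ell$ sites in one half. With probability at least $0.3$ there is a $\mu=O(1)$ such that $H_I-\mu N_I$ has a unique ground state, with gap at least $L^{-8}$, that is confined and contains one magnon.*

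We call such a well *good*.

**Lemma 2 (droplets).** *Let $I$ consist of $m$ sites in one half, $cL\le m\le L/2$. Condition its first and last $\ell$ fields on $u_j\in[h-2\kappa,h-\kappa]$. With conditional probability at least $1/2$ there is a $\mu=O(1)$ such that $H_I-\mu N_I$ has a unique ground state, with gap at least $L^{-8}$, that is confined and has $\langle H_I\rangle=\varepsilon_*m+O(L^{3/4})$.*

**Lemma 3 (walls).** *Let $J$ consist of $2\ell$ sites centred on a junction of the two halves, with $u_j\le-1-\kappa$. The highest eigenstate $\chi$ of $H_J$ is unique, confined and of zero magnetization, and its energy is $O(1)$. Let $Q_J=1-|\chi\rangle\langle\chi|$. There are $\nu\in[0,1/2]$ and a Hermitian $X_J$ on $J$, conserving $S^z$, with $\|X_J\|\le CL$, such that*

$$N_J-\nu+i[H_J,X_J]=T_J+O(L^2/t),\qquad T_J=Q_JT_JQ_J\ge cQ_J.\tag{7}$$

*Moreover $\|n_jX_J\chi\|\le1/t$ at both end sites.*

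Let $\beta=1-1/(4|\varepsilon_*|)>0$. Place a wall at each junction. In each half, place one droplet of length $m=\lfloor L/(8|\varepsilon_*|)\rfloor$ and $M=\lfloor\beta L/(16\ell)\rfloor$ wells, with at least one site between blocks. The remaining set $B$ has at least $\beta L/4$ sites. This layout does not depend on the disorder.

The blocks and $B$ form a partition $I_1,\dots,I_r$ of the ring, with $r<L$. Put

$$A_k=\sum_{j\in I_k}\left(n_j-\tfrac12\right).$$

Adding $xA_k$ to $H$ shifts the fields $u_j$ on $I_k$ by $x$. We also put $X_k=X_J$ for the two walls and $X_k=0$ otherwise, and define $\tilde A_k=A_k+i[H,X_k]$.

For a sample whose walls satisfy the hypothesis of Lemma 3, call $(\mathcal E,p)\in\mathbb R\times\mathbb R^r$ *exposed* if there are a unit vector $\psi$ with $S^z=0$ and a real vector $y=(y_0,\dots,y_r)$, $|y|\le R$, such that:

**(a)** $\|(H-\mathcal E)\psi\|\le t^{-2}$, and $\|(\tilde A_k-p_k)\psi\|\le CL^2/t$ for all $k$;

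**(b)** the operator $W=y_0(H-\mathcal E)+\sum_ky_k(\tilde A_k-p_k)$ satisfies $\langle\phi,W\phi\rangle\ge2L\|\phi\|^2$ for all $\phi\perp\psi$.

**Proposition 1.** *Each sample has a family $\mathcal F$ of at most $2^L$ exposed pairs, possibly empty, with the following properties.*

- *All pairs have $|\mathcal E|\le1/4$ and $1\le|p|\le L$, and their vectors $p$ are at mutual distance at least $1$.*
- *$\mathcal F$ is empty unless $|u_j|\le h-L^{-2}$ for all $j$.*
- *$\mathbb E|\mathcal F|\ge e^{cL/\ell}$.*

*Proof.* **The samples.** Let $q=\lfloor M/8\rfloor$. Let $\mathcal G$ be the following event for the fields outside $B$.

1. All of them satisfy $|u_j|\le h-L^{-2}$.
2. On the walls, $u_j\in[-h+\kappa,-1-\kappa]$.
3. Both droplets satisfy the condition and the conclusion of Lemma 2, with equal magnon numbers.
4. Each half has at least $2q$ good wells.
5. The sum of the $u_j$ over each droplet, and over all wells together, is at most $L^{3/4}$ in modulus.

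Fixing the fields on the walls and at the droplet ends costs a probability $e^{-C\ell}$. Given this, conditions 1, 4 and 5 fail with probability $o(1)$, by a union bound and Chebyshev's inequality. The two droplets are independent and identically distributed. By Cauchy–Schwarz, they are both acceptable and have equal magnon numbers with probability at least $c/L$. The walls, droplets and wells are independent, so $\mathbb P(\mathcal G)\ge e^{-C\ell}$.

**The states.** On $\mathcal G$, choose $q$ good wells in each half. There are at least $2^q$ choices. Call these wells, the droplets and the walls *active*, and let $F$ be the set of all other sites.

Let $\psi$ be the product of the states of Lemmas 1–3 on the active blocks and the reference state on $F$. It has $S^z=0$. Let $P$ be the projector onto $N_F=0$. Then

$$PHP=\Big(\frac L4-\frac12\sum_ju_j+\sum_{I\ \rm active}H_I\Big)P.$$

So $\psi$ is an eigenvector of $PHP$, and we call its eigenvalue $\mathcal E$. For a wall we set $p_k=\nu-\ell$. For the other sets, $p_k$ is the eigenvalue of $A_k$ on $\psi$. Different choices of wells give vectors $p$ at distance at least $1$. The component of $p$ on $B$ is $-|B|/2$, so $|p|\geq 1$.

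**Property (a).** The vector $(H-\mathcal E)\psi$ comes only from hopping out of the ends of active blocks. Its norm is therefore at most $Lt^{-3}$.

For a wall, $[H,X_J]=[H_J+H_\partial,X_J]$. Here $H_\partial$ is the sum of $n_jn_{j'}+\frac12(b_j^\dagger b_{j'}+{\rm h.c.})$ over the two bonds joining an end $j$ of $J$ to a site $j'\in B$. By Lemma 3, $\|[H_\partial,X_J]\psi\|\le C/t$. Together with (7), this gives (a). Note also that $P[H_\partial,X_J]P=0$.

**Property (b).** Define

$$W_1=H-\mathcal E-\sum_I\mu_I(A_I-p_I)+L^2\sum_J(\tilde A_J-p_J).$$

The first sum runs over the droplets and active wells, and the second over the walls. We have $\|W_1\|\le CL^4$.

Up to $O(L^4/t)$, the operator $PW_1P$ is a sum of one term for each active block. Each term annihilates the state of its block and is at least $L^{-8}$ on the orthogonal complement. For wells and droplets this is the gap. For a wall, the term is $H_J-\langle H_J\rangle+L^2T_J\ge(cL^2-CL)Q_J$.

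For $\phi\perp\psi$, write $\phi_0=P\phi$ and $\phi_1=\phi-\phi_0$. Then $\phi_0\perp\psi$, and

$$\begin{aligned}\langle\phi,(W_1+L^{17}N_F)\phi\rangle&\ge\tfrac12L^{-8}\|\phi_0\|^2-CL^4\|\phi_0\|\|\phi_1\|+(L^{17}-CL^4)\|\phi_1\|^2\\&\ge\tfrac14L^{-8}\|\phi\|^2.\end{aligned}$$

Hence $W=L^{10}(W_1+L^{17}N_F)$ satisfies (b). It has the required form, with $|y|\le L^{28}$.

**The energy.** Since $L/4+2\varepsilon_*m=O(1)$, we have

$$\mathcal E=x-\frac12\sum_{j\in B}u_j,\qquad |x|\le C\big(L^{3/4}+L/\ell\big),$$

and $x$ does not depend on the fields in $B$. Condition those fields on $|u_j|\le h-L^{-2}$, an event of probability $1-o(1)$.

Their sum $U$ has a symmetric unimodal density, supported in $[-hL,hL]$. Its density at $a\geq0$ is therefore at least $\mathbb P(U\ge a)/(hL)$. By Cramér's estimate [16], $\mathbb P(U\ge a)\ge ce^{-Ca^2/L}$ for $0\le a=o(L)$. So $|\mathcal E|\le1/4$ with probability at least $\exp(-C\sqrt L-CL/\ell^2)$.

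Let $\mathcal F$ consist of the choices for which this happens. Then

$$\mathbb E|\mathcal F|\ge2^q\exp\big(-C\ell-C\sqrt L-CL/\ell^2\big).$$

We have $q\ge cL/\ell$, while $\ell$ is large and $\ell/\sqrt L$ is small. The factor $2^q$ therefore dominates. ∎

### B. Contribution of the long-lived states to the spectrum

Let $\gamma_R$ be the centred Gaussian density with variance $R^2$ in each coordinate. Put $g(x)=e^{-R^2x^2/2}$ and

$$G(E;H)=\sum_kg(E_k-E)e^{-itE_k}=\int d\zeta\,\gamma_R(\zeta)e^{i\zeta E}\,\mathrm{Tr}\,e^{-i(t+\zeta)H}.\tag{8}$$

All traces are over the sector $S^z=0$. The next result shows that each exposed state produces its own Fourier component of $G$ as a function of the fields, whatever the other levels do.

**Proposition 2.** *If $(\mathcal E,p)\in\mathcal F$ and $|E-\mathcal E|\le2/R$, then, uniformly,*

$$\int_{\mathbb R^r}d\theta\,\gamma_R(\theta)e^{i\theta\cdot p}\,G(E;H+\theta\cdot A/t)=e^{-it\mathcal E}\big[g(E-\mathcal E)+o(1)\big].\tag{9}$$

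*Proof.* Write $z=(\zeta,\theta)$. The left side of (9) equals

$$e^{-it\mathcal E}\int dz\,\gamma_R(z)e^{i\zeta(E-\mathcal E)}\,\mathrm{Tr}\,e^{\mathcal M(z)},$$

where

$$\mathcal M(z)=-i(t+\zeta)(H-\mathcal E)-i\theta\cdot(A-p)-i\zeta\,\theta\cdot A/t.$$

The integrand is entire. We shift the contour to $z=x-iy$, with $x$ real and $y$ taken from (b). On the new contour,

$$\big|\gamma_R(z)e^{i\zeta(E-\mathcal E)}\big|\le C\gamma_R(x),\qquad\big|\mathrm{Tr}\,e^{\mathcal M}\big|\le2^Le^{CRL(1+|x|/t)}.$$

The second bound uses the norm of the Hermitian part of $\mathcal M$. It holds on the intermediate contours too, which justifies the shift.

For $|x|>L^{50}$ the second bound is at most $e^{|x|^2/6R^2}$. Since $\int\gamma_R(x)e^{|x|^2/3R^2}dx\le3^{L/2}$, this region contributes $o(1)$. It now suffices to show that $\mathrm{Tr}\,e^{\mathcal M}=1+o(1)$ for $|x|\le L^{50}$. Indeed, with the trace replaced by $1$, the integral is exactly $g(E-\mathcal E)$.

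Make a Schrieffer–Wolff transformation with $V=-i\theta\cdot X/t$. It leaves the trace unchanged. Since $\|V\|\le C|z|L/t$,

$$e^V\mathcal Me^{-V}=-i(t+\zeta)(H-\mathcal E)-i\theta\cdot(\tilde A-p)+O(|z|^2L^3/t).$$

The error is $O(L^{-7})$ because $t\ge L^{110}$. The main term is $-i\mathcal K-W$, with the Hermitian operator

$$\mathcal K=(t+x_0)(H-\mathcal E)+\sum_kx_k(\tilde A_k-p_k).$$

By (a), both $\mathcal K\psi$ and $W\psi$ are $O(L^{-7})$. With $Q=1-|\psi\rangle\langle\psi|$ we obtain

$$e^V\mathcal Me^{-V}=\mathcal M_0+\mathcal M_1,\qquad\mathcal M_0=-Q(i\mathcal K+W)Q,\qquad\|\mathcal M_1\|\le\eta=CL^{-7}.$$

The operator $\mathcal M_0$ annihilates $\psi$. By (b), its numerical range on $\psi^\perp$ has real part at most $-2L$. Hence $\|(\lambda-\mathcal M_0)^{-1}\|<1/\eta$ whenever $|\lambda|>\eta$ and $\mathrm{Re}\,\lambda>-2L+\eta$.

No such $\lambda$ is an eigenvalue of $\mathcal M_0+a\mathcal M_1$ for any $a\in[0,1]$. By continuity in $a$, exactly one eigenvalue lies in the disc $|\lambda|\le\eta$, and all others have real part at most $-2L+\eta$. Therefore

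$$\mathrm{Tr}\,e^{\mathcal M}=1+O(\eta)+O(2^Le^{-2L}).\qquad∎$$

We now add the contributions. For $0<\delta\le1/t$ put

$$G_\delta(E)=\frac1\delta\int_0^\delta e^{ita}\,G(E+a;H)\,da,$$

and put $G_0=G$.

**Proposition 3.** *For each $0\le\delta\le1/t$ there is an $E\in[-1/2,1/2]$ with $\mathrm{Var}\,G_\delta(E)\ge e^{cL/\ell}$.*

*Proof.* Fix a sample and an energy $E$. Let $\Phi(\theta)$ be $G_\delta(E)$ evaluated for $H+\theta\cdot A/t$, minus the constant $\mathbb EG_\delta(E)$.

Let $(\mathcal E,p)\in\mathcal F$ satisfy $|E-\mathcal E|\le1/R$. In (9) we have $g\ge e^{-2}$, and $\mathrm{Re}\,e^{ita}\ge\cos1$. The subtracted constant contributes at most $2^Le^{-R^2/2}$, because $|p|\ge1$. So

$$\Big|\int\gamma_R(\theta)e^{i\theta\cdot p}\Phi(\theta)\,d\theta\Big|\ge c.$$

In $L^2(\gamma_R)$, the Gram matrix of the functions $e^{-i\theta\cdot p}$ has entries $e^{-R^2|p-p'|^2/2}$. Its norm is at most $1+2^Le^{-R^2/2}\le2$. Bessel's inequality, followed by integration over $E$, gives

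$$\int_{-1/2}^{1/2}dE\int d\theta\,\gamma_R(\theta)|\Phi(\theta)|^2\ge\frac{c\,|\mathcal F|}{R}.$$

Average this over the samples with $\max_j|u_j|\le h-L^{-2}$. For $|\theta|\le L^{50}$ the shifted fields stay in $[-h,h]$, where their density is constant. For each such $\theta$, the average of $|\Phi(\theta)|^2$ is thus at most $\mathrm{Var}\,G_\delta(E)$. Larger $\theta$ contribute $o(1)$, since $|\Phi|\le2^{L+1}$. Hence

$$\int_{-1/2}^{1/2}\mathrm{Var}\,G_\delta(E)\,dE\ge\frac{c}{R}\,\mathbb E|\mathcal F|-o(1).$$

Proposition 1 completes the proof, as $L/\ell\ge\sqrt L$ absorbs the factor $R$. ∎

### C. Long range spectral correlations: the number variance

We prove part (i). Take $E$ from Proposition 3 and let $\varphi(x)=g(x-E)e^{-itx}$. Summing over levels gives

$$\delta\,G_\delta(E)=\int\mathcal N_\delta(x)\varphi(x)\,dx.\tag{10}$$

The region $|x|>1$ contributes $O(e^{-L^2})$.

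Fix $f$, and let $v$ be the minimizing polynomial in (2). Its $L^2$ norm is at most $\sqrt2\,2^L$. Its Legendre expansion then gives $\sup_{[-1,1]}|v|\le(d+1)2^L\le e^{2L}$. By Bernstein's inequality,

$$|v(z)|\le e^{2L+2d|\mathrm{Im}\,z|}\qquad\text{for }|\mathrm{Re}\,z|\le3/4.$$

In $\int_{-1}^1v\varphi\,dx$, move the segment $[-3/4,3/4]$ down to $\mathrm{Im}\,z=-1/R$. Since $d\le t/4$, the integrand there is at most $2e^{2L-t/2R}$. On the rest of the contour it is at most $2e^{2L-R^2/32}$. So this integral is also $O(e^{-L^2})$, and

$$\delta\,G_\delta(E)=\int_{-1}^1(\mathcal N_\delta-f-v)\varphi\,dx+\int_{-1}^1f\varphi\,dx+O(e^{-L^2}).$$

The second term is not random, and $\|\varphi\|_2\le1$. Applying Cauchy–Schwarz and taking the infimum over $f$,

$$\delta^2\,\mathrm{Var}\,G_\delta(E)\le4\Sigma_d^2(\delta)+O(e^{-2L^2}).$$

Since $\delta\ge2^{-L}$ and $\ell\le2C_1\ln t$, part (i) follows. ∎

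### D. Long time dynamics: the spectral form factor

We prove part (ii). Take $\delta=0$ in Proposition 3. Let $R'^2=R^2-s^{-2}$ and $E'=R^2E/R'^2$. Completing the square,

$$g(x-E)=c_E\,e^{-x^2/2s^2}e^{-R'^2(x-E')^2/2},\qquad c_E=e^{R^2E^2/(2s^2R'^2)}\le2.$$

Hence $G(E)=c_E\int\gamma_{R'}(\zeta)e^{i\zeta E'}Z_s(t+\zeta)\,d\zeta$. Jensen's inequality gives

$$e^{cL/\ell}\le\mathrm{Var}\,G(E)\le4\int\gamma_{R'}(\zeta)K_s(t+\zeta)\,d\zeta.$$

Since $K_s\le4^L$, the range $|\zeta|>L^{32}$ contributes $o(1)$. Part (ii) follows. ∎

## IV. Comparison with numerical results and theoretical models

Ref. [2] inferred from small systems that spectral rigidity fails beyond an anomalous Thouless energy. The theorem proves such a failure and shows that it cannot be removed by polynomial unfolding, even with one free coefficient for every eight windows. It also shows that no dynamical exponent describes the scale: $E_{\rm Th}\sim L^{-z}$ is false for every $z$.

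In particular, the $L^2$ law fitted in Ref. [6] for $1<h<2$, and expected from hydrodynamics [9], cannot be the asymptotic law for the averaged form factor (3). The exponentially long time of Ref. [10] arises from a different quantity, the competition between the disconnected decay of the survival probability and the ramp. It is compatible with (6), which concerns connected correlations.

The result has clear limits.

- It concerns disorder averages. The samples used in the proof are rare, so we draw no conclusion about a typical sample or about transport.
- It is asymptotic, and we have not optimized the powers of $L$. It does not contradict data for $L\le18$ or explain the exponents fitted to them.
- The lower bound in (i) grows quadratically with the window and far exceeds the WD value, but it does not reach the Poisson value.
- It is one-sided. We do not prove WD statistics at smaller scales, nor do we address the critical statistics near the transition.

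## V. Conclusions

For every $h>1$, the disorder-averaged Thouless energy at the centre of the band of the random-field Heisenberg chain is at most of order $e^{-c\sqrt L}$. The scale comes from comparing $e^{cL/\ln t}$ long-lived states with a ramp of height $t$ and with the power-law cost in $t$ of confining them. The condition $h>1$ is used only to pin the walls sharply and to confine droplets of sufficiently negative energy. It remains open whether the bound holds at weaker disorder, and whether the true Thouless time is exponential in $L$.

## Appendix A: The gap at fixed magnon number

**Lemma 4.** *Let $I$ consist of $m\le L$ sites in one half, with independent $u_j$ whose densities are at most $C$. With probability $1-O(1/L)$, the two lowest eigenvalues of $H_I$ differ by more than $L^{-7}$ in every sector $1\le N\le m-1$.*

We use four standard facts on finite distributive lattices. A function $F\geq0$ is *log-supermodular* if $F(x\vee y)F(x\wedge y)\ge F(x)F(y)$.

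1. Products and marginals of log-supermodular functions are log-supermodular [17].
2. Increasing functions are positively correlated under a log-supermodular probability measure [18].
3. If positive probability measures satisfy $\pi'(x\vee y)\pi(x\wedge y)\ge\pi'(x)\pi(y)$, then $\pi'$ stochastically dominates $\pi$ [19].
4. Stochastic domination is realized by an ordered coupling [20].

Such inequalities are familiar for six-vertex and XXZ height functions [21]. The use of an increasing second eigenfunction is borrowed from the theory of monotone Markov chains [22].

*Proof.* **Monotonicity.** Order the configurations $x=(x_1<\dots<x_N)$ coordinatewise. After conjugation by $(-1)^{\sum x_i}$,

$$H_I=\mathcal D-\tfrac12\sum_i\mathcal A_i,\qquad\mathcal D(x)=\sum_i(u_{x_i}-1)+\sum_i\mathbf 1\{x_{i+1}-x_i=1\},$$

where $\mathcal A_i$ moves the $i$-th magnon by one step.

The interaction is a convex function of $x_{i+1}-x_i\ge1$, so $e^{-\epsilon\mathcal D}$ is log-supermodular. For $\epsilon\le1$, the kernel of $1+\epsilon\mathcal A_i$ is a product of log-concave functions of the differences $x_k-y_k$, so it is log-supermodular in $(x,y)$. By Trotter's formula and fact 1, so is $e^{-\tau H_I}(x,y)$. Letting $\tau\to\infty$, so is the positive ground state $\psi_0$, whose energy we call $e_0$.

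By fact 3, the Markov operator $P_\tau=\psi_0^{-1}e^{-\tau(H_I-e_0)}\psi_0$ preserves increasing functions. Let $\Delta$ be the gap. Increasing functions span all functions, so some increasing $F_0$ of zero mean overlaps the first excited eigenspace. Then $F=\lim_{\tau\to\infty}e^{\Delta\tau}P_\tau F_0$ is increasing, and $F\psi_0$ is a first excited state.

**Two trial states.** Let $\psi_\pm$ be the normalized positive and negative parts of $F\psi_0$. The off-diagonal entries of $H_I$ are non-positive, so both have energy at most $e_0+\Delta$.

By fact 2, $\psi_+^2$ dominates $\psi_0^2$, which dominates $\psi_-^2$. The supports of $\psi_+$ and $\psi_-$ are disjoint. Fact 4 then shows that the means of $\sum_ix_i$ in these two states differ by at least $1$. Hence

$$|\langle n_j\rangle_+-\langle n_j\rangle_-|\ge m^{-2}\qquad\text{for some }j.$$

**Probability of a small gap.** Suppose $\Delta\le\epsilon=L^{-7}$, and put $a=4\epsilon m^2$. Regard $e_0$ as a function of $u_j$, and use $\psi_\pm$ as trial states at $u_j\pm a$ in the favourable order. This gives

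$$2e_0(u_j)-e_0(u_j+a)-e_0(u_j-a)\ge am^{-2}-2\epsilon=2\epsilon.$$

The function $e_0$ is concave, with slope in $[0,1]$. So the left side is non-negative, and its integral over $u_j\in\mathbb R$ is at most $a^2$. The inequality therefore holds on a set of length at most $a^2/2\epsilon=8\epsilon m^4$. Summing over $j$ and $N$ bounds the probability by $C\epsilon m^6\le C/L$. ∎

## Appendix B: Wells, droplets and walls

### 1. Proof of Lemma 1

With one magnon, $H_I$ is an Anderson model on $[1,3\ell]$. Let $\epsilon_1<\epsilon_2<\cdots$ be its eigenvalues and $\phi$ its ground state.

The magnon interaction is non-negative. By the Jordan–Wigner transformation, the energy of $N$ magnons is at least $\epsilon_1+\dots+\epsilon_N$. For $\mu=(\epsilon_1+\epsilon_2)/2$, the ground state of $H_I-\mu N_I$ is therefore $\phi$, with gap at least $(\epsilon_2-\epsilon_1)/2$. By Lemma 4, this exceeds $L^{-8}$ with probability $1-o(1)$.

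For confinement we use the Kunz–Souillard theorem [23], in the finite-chain form stated in Sec. 3 of Ref. [24]. For independent, identically distributed potentials with a bounded, compactly supported density, the normalized eigenvectors satisfy

$$\mathbb E\sum_k|\phi_k(x)\phi_k(y)|\le Ce^{-\alpha|x-y|},$$

with $C$ and $\alpha>0$ independent of the length. Put $\eta=e^{-\alpha\ell/4}$, which is at most $t^{-3}$ for large $C_1$. With probability $1-o(1)$ we have $|\phi(1)\phi(y)|\le\eta^2$ for all $y>\ell$, and likewise at the right end.

Let $\lambda_1,\lambda_2,\lambda_3$ be the lowest eigenvalues of the restrictions to the three thirds of the interval. By symmetry, $\lambda_2$ is the smallest with probability at least $1/3$. Shifting the middle fields by $2\eta$ changes their law by at most $\ell\eta/h$ in total variation. Hence, with probability at least $1/3-o(1)$,

$$\lambda_2+2\eta\le\min(\lambda_1,\lambda_3).\tag{B1}$$

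Suppose that these events hold and $|\phi(1)|>\eta$. Then $|\phi(y)|\le\eta$ for all $y>\ell$. Using the restriction of $\phi$ to the first third as a trial state gives $\lambda_1\le\epsilon_1+\eta\le\lambda_2+\eta$. This contradicts (B1). The right end is treated in the same way. ∎

### 2. Confinement of droplets and walls

Let $O$ be one of the following operators:

- $-H_J$ for a wall with $u_j\le-1-\kappa$;
- $H_I-\mu N_I$ for a droplet with $u_j-\mu\ge2+\kappa$ on its first and last $\ell$ sites.

We show that every ground state of $O$ is confined.

Let $k$ be one of the last $\ell$ sites, other than the end site. Let $O_k$ collect the terms of $O$ that involve a site $j>k$, and put $t_k=\sum_{j\ge k}\langle n_j\rangle$. By (4), $\langle O_k\rangle\ge\kappa t_{k+1}$ for a wall, and $\langle O_k\rangle\ge\kappa t_{k+1}-\langle n_k\rangle$ for a droplet.

Trace out the sites $j>k$ and replace them by the reference state. The other terms of $O$ keep their expectations, while $\langle O_k\rangle$ becomes $\frac12\langle n_k\rangle$ for a wall and $-\frac12\langle n_k\rangle$ for a droplet. The energy cannot decrease, so in both cases

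$$\kappa t_{k+1}\le\tfrac12\langle n_k\rangle=\tfrac12(t_k-t_{k+1}).$$

The occupation of the end site is thus at most $\ell(1+2\kappa)^{1-\ell}$, which is below $t^{-6}$ for large $C_1$. The other end is treated in the same way.

### 3. Proof of Lemma 2

**Energy density.** Let $\Omega(\mu)$ be the lowest eigenvalue of $H_I-\mu N_I$, first with unconditioned fields. Cutting a bond changes it by at most $1$. By near-additivity,

$$|\mathbb E\Omega(\mu)-m\,\omega(\mu)|\le1$$

for a concave function $\omega$. Changing one field changes $\Omega$ by at most $2h$, so $\mathrm{Var}\,\Omega\le Cm$ by the Efron–Stein inequality.

As a trial state, put one magnon in each group of four sites, in the lowest hopping mode of the first three. This gives

$$\omega(\mu)\le-\tfrac14\big(\mu+1+2^{-1/2}\big).$$

By (4), $H_I\ge-(2+h)N_I$, so $\omega(-2-h)=0$.

A concave function has a second-order Taylor expansion at almost every point. Choose such a point $\mu_0$ slightly below $\min(h-2,0)$. Put $\rho=-\omega'(\mu_0)$ and $\varepsilon_*=\omega(\mu_0)+\mu_0\rho$. Concavity gives $\rho\ge-\omega(\mu_0)/(2+h+\mu_0)$. Since $\mu_0<0$,

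$$-\varepsilon_*\ge\frac{(\mu_0+1+2^{-1/2})(2+h)}{4(2+h+\mu_0)}.$$

At $\mu_0=\min(h-2,0)$, the right side is at least $3/(8\sqrt2)>1/4$ for all $h\ge1$. So we can arrange $\varepsilon_*<-1/4$. We then fix $\kappa\le(h-1)/3$ with $\mu_0\le h-2-4\kappa$.

**Concentration.** The conditioning of the end fields changes $\Omega$ by $O(\ell)=O(\sqrt L)$. Let $a=L^{-1/4}$ and consider the concave function

$$D(\mu)=\Omega(\mu)-m(\varepsilon_*-\rho\mu).$$

By the Taylor expansion and Chebyshev's inequality, with probability at least $0.9$ it is $O(\sqrt L)$ at the three points $\mu_0$ and $\mu_0\pm2a$. By concavity it is then $O(\sqrt L)$ between them, and its slopes on $[\mu_0-a,\mu_0+a]$ are $O(L^{3/4})$.

For $\mu$ in this interval, a ground state with $N$ magnons therefore has $N-m\rho=O(L^{3/4})$ and

$$\langle H_I\rangle-m\varepsilon_*=D(\mu)+\mu(N-m\rho)=O(L^{3/4}).$$

It is confined, by the previous subsection.

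**Gap.** The function $\Omega$ is piecewise linear with at most $m$ corners. We can choose $\mu\in[\mu_0-a,\mu_0+a]$ at distance at least $L^{-2}$ from all of them. Every other magnon number then costs at least $L^{-2}$. Lemma 4 gives the gap at the optimal magnon number. ∎

### 4. Proof of Lemma 3

Let $|0\rangle$ be the reference state of $J$. We have

$$-H_J\ge(1+\kappa)N_J,\qquad\langle0|(-H_J)|0\rangle=\tfrac12.$$

The kernel of $N_J$ is spanned by $|0\rangle$. So the top eigenvalue $e_J$ of $H_J$ lies in $[-1/2,0]$, is simple, and has a gap of at least $1/2$. Moreover,

$$\bar N:=\langle\chi,N_J\chi\rangle\le\frac1{2(1+\kappa)},\qquad|\langle0|\chi\rangle|^2\ge1-\bar N>0.$$

Hence $\chi$ has the magnetization of $|0\rangle$, which is zero. It is confined, by subsection 2.

The same statements hold for the top eigenvector $\chi'$ of $H_J-N_J/t$. Write its eigenvalue as $e_J-\nu/t$. The variational principle gives $0\le\nu\le\bar N$. The eigenvalue equation reads

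$$(H_J-e_J)\chi'=(N_J-\nu)\chi'/t.$$

With a suitable phase, the gap then gives $\|\chi'-\chi\|\le3L/t$. Put

$$\xi=t(\chi'-\chi),\qquad X_J=i\big(|\xi\rangle\langle\chi|-|\chi\rangle\langle\xi|\big).$$

Then $X_J$ conserves $S^z$ and $\|X_J\|\le CL$. Since $\chi$ and $\chi'$ are confined, $\|n_jX_J\chi\|\le1/t$ at the end sites.

Finally,

$$(H_J-e_J)\xi=(N_J-\nu)\chi+O(L^2/t).$$

Thus $i[H_J,X_J]$ cancels, up to $O(L^2/t)$, every matrix element of $N_J-\nu$ that involves $\chi$. This is (7), with $T_J=Q_J(N_J-\nu)Q_J$. Since $N_J\ge1-|0\rangle\langle0|$,

$$T_J\ge\big(|\langle0|\chi\rangle|^2-\nu\big)Q_J\ge(1-2\bar N)Q_J\ge\frac{\kappa}{1+\kappa}\,Q_J.\qquad∎$$
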